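\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\credit}{\mathrm{cr}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{Subcubic Graphic TSP via Tube Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graphic traveling salesperson problem asks for a shortest closed walk through all vertices of a connected unweighted graph. It is APX-hard already on subcubic graphs, that is, graphs of maximum degree at most three. For these graphs we give a deterministic polynomial-time $(\frac97+\eps)$-approximation for every fixed $\eps>0$. The best ratio known before was $\frac{17}{13}$.

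The algorithm has two new ingredients. First, we adapt the removal of large vertex cuts, which Garg, Hommelsheim, and Lindermayr used for two-edge connectivity, to tours. We cut away \emph{tubes}: long parts of the graph that are attached through few vertices and can be solved exactly. In what remains, a small fraction of odd-degree vertices can be repaired almost for free. Second, this tolerance allows a local search that switches pieces of long alternating cycles. We analyze it by a dimension count in the cycle space. On a subcubic graph with $n$ vertices, $k$ of them of degree three, the resulting tour is at most $k/3+\eps n$ edges longer than an optimal one.
\end{abstract}

\tableofcontents

\section{Introduction}

In the graphic traveling salesperson problem (graphic TSP), the input is a connected unweighted graph $G$, and the task is to find a shortest closed walk that visits every vertex. Equivalently, one looks for a smallest \emph{tour}: a connected spanning multigraph that consists of copies of edges of $G$ and has only even degrees. This paper is about subcubic graphs, in which every degree is at most three. The restriction preserves two central difficulties of the problem. It remains APX-hard~\cite{KS15}, and the standard instances on which the integrality gap of the subtour relaxation tends to $4/3$ are subcubic.

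The algorithm of Christofides and Serdyukov~\cite{Chr76,Ser78} has ratio $3/2$. For subcubic graphs, Boyd, Sitters, van der Ster, and Stougie~\cite{BSSS14} lowered this to $7/5$, and M\"omke and Svensson~\cite{MS16} to $4/3$. No analysis against the subtour relaxation can do better, and $4/3$ stood for fifteen years. Very recently, Wigal and Yoo~\cite{WY26} obtained $17/13\approx1.3077$. They return the shorter of two tours. One comes from a minimum-cost perfect matching and is good if few vertices have degree three. The other refines a theorem of Wigal, Yoo, and Yu~\cite{WYY23} and is good if many do.

\subsection{Our Result}

We lower the ratio to $9/7+\eps$, where $9/7\approx1.2857$.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, graphic TSP on subcubic graphs has a deterministic polynomial-time $(\frac97+\eps)$-approximation algorithm.
\end{theorem}

The new part is the following additive guarantee. Here $\opt(G)$ is the size of a smallest tour.

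\begin{theorem}\label{thm:additive}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm that, given a connected subcubic graph $G$ with $n$ vertices, $k$ of which have degree three, computes a tour with at most $\opt(G)+\frac k3+\eps n$ edges.
\end{theorem}

In comparison, the matching tour of~\cite{WY26} has additive error $2k/5$ if every cycle contains at least five vertices of degree three. Other graphs need gadgets, may incur a larger error, and require a strengthening of~\cite{WYY23} to compensate. Theorem~\ref{thm:additive} makes no assumption on short cycles, so we can use~\cite{WYY23} unchanged. We have made no attempt to optimize the dependence of the running time on $\eps$, which is very large.

\subsection{Our Techniques}

A tour is determined by an edge set in which all degrees are even, together with doubled edges that connect its components. Matching algorithms optimize over such edge sets, but they cannot count the cycles that arise. Local search can count them. The natural moves switch along the cycles in the symmetric difference of the current solution and an optimal one. These cycles may be too long to enumerate, and switching only a piece of one leaves two vertices of odd degree. In a graph that consists of a few long paths, repairing just two such vertices can cost $\Omega(n)$ edges.

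We overcome this with the central idea of Garg, Hommelsheim, and Lindermayr~\cite{GHL24} for the $2$-edge-connected spanning subgraph problem. They spend an $\eps$ in the ratio to remove $3$-vertex cuts with two large sides, and the connectivity gained in this way makes their final gluing step simple. They remark that cuts of any constant size can be removed, and leave open how to profit from that. We use cuts of size $O(1/\eps)$.

The parts that we cut off are called tubes. The boundary of a tube has two sides, each of which can be connected cheaply. The rest of a solution therefore only needs to know whether the tube is crossed an odd or an even number of times, and we solve both cases exactly. We show that every slowly growing ball contains a tube. Once enough tubes are gone, few balls grow slowly. Each remaining component then has a connected skeleton that comes close to all its vertices, and the skeletons have $O(\eps n)$ edges in total. They take over the role of the huge component in~\cite{GHL24}: in the gluing step they absorb all vertices of odd degree.

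On the remaining graph we may thus run the local search and accept a few odd vertices. Its potential gives most cycles a credit of $2/3$, although connecting a cycle really costs $2$. To analyze it, we must bound the number of cycles created by all moves together. These cycles turn out to be linearly independent in the cycle space of a sparse subgraph, and this gives the term $k/3$. The last step, balancing our tour against the one from~\cite{WYY23}, follows Wigal and Yoo~\cite{WY26}.

\subsection{Additional Related Work}

\paragraph{Graphic TSP.}
In general graphs, the ratio $3/2$ was first beaten by Oveis Gharan, Saberi, and Singh~\cite{OSS11}. Further progress~\cite{MS16,Muc14} led to the $7/5$ of Seb\H{o} and Vygen~\cite{SV14}, which Gupta, Sohrabi, and Tun\c{c}el~\cite{GST26} recently improved to $89/64$. For cubic graphs, where every degree is exactly three, Dvo\v{r}\'ak, Kr\'al', and Mohar~\cite{DKM17} obtained $9/7$, and Wigal, Yoo, and Yu~\cite{WYY23} obtained $5/4$. Both results compare the tour with the number of vertices, and neither ratio extends to subcubic graphs in this way. For the path version, Traub and Vygen~\cite{TV18} beat the integrality gap, using dynamic programming over cuts when the two endpoints are far apart.

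\paragraph{Structured Graphs.}
The reduction in~\cite{GHL24} extends one of Garg, Grandoni, and Jabal Ameli~\cite{GGJ23} for $2$-vertex cuts. Both restore edge connectivity across a cut with a constant number of edges. Parity cannot be restored in this way, which is why our cuts need cheaply connected sides.

\paragraph{Local Search.}
Berman and Karpinski~\cite{BK06} improve $2$-matchings along short alternating paths to approximate TSP with distances one and two. Cutting long alternating trails into short pieces underlies the approximation schemes for triangle-free $2$-matching~\cite{BGJ24,KN24}. In these problems a loose end costs only a constant. Guiding the search by a potential that differs from the objective is known as non-oblivious local search~\cite{KMSV98}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and states the known results that we use. The three steps of the algorithm follow: the reduction to structured graphs in Section~\ref{sec:structured}, the local search in Section~\ref{sec:canonical}, and the gluing in Section~\ref{sec:gluing}, where both theorems are proved. Section~\ref{sec:conclusion} lists open questions. The proof of the reduction is in Appendix~\ref{app:reduction}.

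\section{Preliminaries}\label{sec:prelim}

Graphs are simple unless we say otherwise, since deleting loops and parallel edges does not change the optimum. For a vertex set $Q$, let $N(Q)$ be the set of vertices outside $Q$ that have a neighbor in $Q$. We identify paths and cycles with their edge sets and write $\sd$ for symmetric difference.

Let $G=(V,E)$ be a graph and $Z\subseteq E$. The \emph{components of $Z$} are those of the graph $(V,Z)$, including isolated vertices. Their number is $\comp(Z)$, and $c(Z)$ is the number of \emph{cycle components}, that is, components that are cycles. We write $\odd(Z)$ for the set of vertices of odd degree in $Z$. The set $Z$ is a \emph{$T$-join} if $\odd(Z)=T$, and it is \emph{even} if $\odd(Z)=\emptyset$. The even subsets of $Z$ form a vector space over $\mathbb F_2$, the \emph{cycle space} of $Z$. Its dimension is $\rho(Z)=|Z|-|V|+\comp(Z)$. We define
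\begin{equation}\label{eq:cost}
\cost_G(Z):=|Z|+2\,\comp(Z)=2|V|-|Z|+2\rho(Z).
\end{equation}
The next fact is a standard reformulation of the problem; compare~\cite{DKM17}.

\begin{fact}\label{fact:cost}
Let $G=(V,E)$ be connected.
\begin{enumerate}[(a)]
\item From an even set $Z$ we can compute a tour with $\cost_G(Z)-2$ edges in polynomial time.
\item Some even set $Z^*$ satisfies $\cost_G(Z^*)\le\opt(G)+2$.
\item For all $Z,J\subseteq E$ we have $\cost_G(Z\sd J)\le\cost_G(Z)+|J|$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), connect the components of $Z$ by $\comp(Z)-1$ doubled edges. For (b), let $Z^*$ consist of the edges of odd multiplicity in an optimal tour. The tour uses at least $\comp(Z^*)-1$ further edges, each at least twice. For (c), note that adding or deleting one edge changes the cost by exactly one.
\end{proof}

Suppose that $G$ is subcubic. Consider a component of $Z$ with at least one edge, and let it have $n_1$ vertices of degree one and $n_3$ of degree three. Counting degrees shows that
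\begin{equation}\label{eq:rank}
\text{this component contributes } 1+\tfrac12(n_3-n_1) \text{ to } \rho(Z).
\end{equation}
If it is not a cycle, then $n_1+n_3\ge2$, so the contribution is at most $n_1+n_3$. Hence
\begin{equation}\label{eq:rank-cycles}
c(Z)\le\rho(Z)\le c(Z)+|\odd(Z)|.
\end{equation}

We need two classical facts on joins~\cite{EJ73}; see also~\cite[Chapter~29]{Sch03}. If every component of an edge set $W$ contains an even number of vertices of $T$, then $W$ contains a $T$-join, which can be found in polynomial time. In a multigraph with arbitrary integer edge weights, an even edge set of minimum weight can be found in polynomial time. The only other result that we use is the following.

\begin{theorem}[Theorem 1.1 in~\cite{WYY23}]\label{thm:wyy}
Let $G$ be a simple $2$-vertex-connected subcubic graph with $n$ vertices, $k$ of which have degree three. Then a tour with at most $\frac32n-\frac14k-1$ edges can be computed in polynomial time.
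\end{theorem}

\section{Reduction to Structured Graphs}\label{sec:structured}

Throughout, $h$ is a positive integer that we will choose of order $1/\eps$. Nothing in this section needs a degree bound. We start with the parts that are removed from the input.

\begin{definition}[tube]
An \emph{$h$-tube} of a graph $G$ consists of a vertex set $Q$ that induces a connected subgraph, a partition of $N(Q)$ into two nonempty \emph{sides} $A_Q$ and $B_Q$, and an edge set $W_Q\subseteq E(G)$, such that
\begin{enumerate}
\item $|N(Q)|\le4h$,
\item each of the two sides is contained in one component of $W_Q$, and
\item $|W_Q|\le|Q|/h$.
\end{enumerate}
We refer to the tube as $Q$ and call the vertices of $N(Q)$ its \emph{ports}.
\end{definition}

Typical tubes are a long path of degree-two vertices and a long ladder. The next definition describes the graph that is left over.

\begin{definition}[structured graph]
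A graph $H$, not necessarily connected, is \emph{$(R,w)$-structured} if there are sets $Y\subseteq V(H)$ and $W_0\subseteq E(H)$ such that
\begin{enumerate}
\item every vertex has distance at most $2R$ from $Y$ in $H$,
\item any two vertices of $Y$ in the same component of $H$ are joined by a path in $W_0$, and
\item $|W_0|\le w$.
\end{enumerate}
We call $(Y,W_0)$ a \emph{skeleton} of $H$.
\end{definition}

The following lemma is proved in Appendix~\ref{app:reduction}.

\begin{lemma}\label{lem:reduction}
For every $h$ there are a constant $\Delta$ and a polynomial-time algorithm that, given a graph $G$ with $n$ vertices, computes a positive integer $R\le\Delta$ and a family $\mathcal Q$ of $h$-tubes of $G$ with the following properties.
\begin{enumerate}[(a)]
\item The tubes are pairwise disjoint, no edge joins two of them, and each has at most $\Delta$ vertices.
\item The set $X$ of all ports satisfies $|X|\le n/(h^2R)$.
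\item The graph $H$ obtained from $G$ by deleting all tubes is $(R,15n/h)$-structured.
\end{enumerate}
The algorithm also returns a skeleton of $H$.
\end{lemma}

By (a), all ports are vertices of $H$.

\medskip\noindent\textbf{Benefits of structured graphs.}
The purpose of the reduction is to make parity correction cheap. Take the finest partition of $V(H)$ in which every component of $H$ and every side of a tube is contained in a single part. We call its parts \emph{regions}. The next lemma is our counterpart of the $4$-matching lemma in~\cite{GHL24}.

\begin{lemma}[Join Lemma]\label{lem:join}
In the setting of Lemma~\ref{lem:reduction}, let $T\subseteq V(H)$ contain an even number of vertices of every region. Then we can compute in polynomial time a $T$-join in $G$ with at most $16n/h+2R\,|T\cup X|$ edges.
\end{lemma}

\begin{proof}
Let $W$ be the union of $W_0$, of all sets $W_Q$, and of one shortest path in $H$ from each vertex of $T\cup X$ to $Y$. The tubes are disjoint, so $\sum_Q|W_Q|\le n/h$, and $|W|$ obeys the claimed bound.

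Two vertices of $T\cup X$ in the same component of $H$ are connected in $W$ through the skeleton. The vertices of a side of a tube $Q$ belong to $X$ and are connected through $W_Q$. Hence, for each region, its vertices in $T\cup X$ lie in a single component of $W$. Every component of $W$ therefore contains an even number of vertices of $T$, and $W$ contains a $T$-join.
\end{proof}

\section{Canonical Edge Sets and Credits}\label{sec:canonical}

In this section, $H$ is any subcubic graph with at most $n$ vertices, at most $k$ of which have degree three, and $M\ge23$ is a fixed integer. We compute an edge set of small cost with few odd vertices. A cycle is \emph{light} if at most three of its vertices have degree three in $H$.

\begin{definition}[credits]
An edge set $Z\subseteq E(H)$ holds the following credits.
\begin{itemize}
\item Each light cycle component $K$ holds $\credit(K)=2$.
\item Each other cycle component $K$ holds $\credit(K)=\frac23$.
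\item Each vertex of $\odd(Z)$ holds $M$.
\end{itemize}
Their sum is $\credit(Z)$, and the \emph{potential} of $Z$ is $\Phi(Z):=\credit(Z)-|Z|$.
\end{definition}

\begin{definition}[canonical]
An edge set $Z$ is \emph{canonical} if $\Phi(Z)\le0$ and $\Phi(Z\sd P)\ge\Phi(Z)$ for every path or cycle $P$ of $H$ with at most $2M^2$ edges.
\end{definition}

\begin{lemma}\label{lem:canonical}
A canonical edge set can be computed in polynomial time. Every canonical set $Z$ satisfies $|\odd(Z)|\le\frac{3n}{2M}$.
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$, which has potential $0$. As long as some path or cycle $P$ with at most $2M^2$ edges lowers the potential, replace $Z$ by $Z\sd P$. There are polynomially many candidates for $P$. The potential is always a multiple of $\frac13$ and at least $-|E(H)|\ge-\frac32n$, so there are $O(n)$ iterations. For the second claim, $\Phi(Z)\le0$ gives $M|\odd(Z)|\le|Z|\le\frac32n$.
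\end{proof}

The main lemma of this section compares a canonical set with an arbitrary one.

\begin{lemma}\label{lem:local}
Let $Z$ be canonical. Then every $Z^*\subseteq E(H)$ satisfies
\[
\cost_H(Z)\le\cost_H(Z^*)+\frac k3+\frac{44n}{M}+4M\,|\odd(Z^*)|.
\]
\end{lemma}

Fix $Z$ and $Z^*$, and let $D:=Z\sd Z^*$. We first partition $D$ into short paths and cycles. A vertex outside $\odd(Z)\cup\odd(Z^*)$ has even degree in $D$, so this degree is $0$ or $2$. Cutting $D$ at all vertices of $\odd(Z)\cup\odd(Z^*)$ therefore splits it into edge-disjoint paths and cycles. We cut each of these that has more than $2M^2$ edges further, into paths with between $M^2$ and $2M^2$ edges. This uses at most $|D|/M^2\le 3n/(2M^2)$ additional \emph{break points}. The resulting paths and cycles are the \emph{moves}.

Let $S'$ consist of $\odd(Z^*)$ and the break points, and let $S:=S'\cup\odd(Z)$. By construction, the following holds.

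\medskip\noindent\textbf{Property ($\ast$):} A vertex outside $S$ is incident either to no edge of $D$, or to exactly two, and these two belong to the same move.

\medskip
A move \emph{touches} a cycle component $K$ of $Z$ if one of its edges is incident to a vertex of $K$. Thus $K$ is a component of $Z\sd P$ if and only if $P$ does not touch $K$. Let $t(K)$ be the number of moves that touch $K$. Let $c_0$, $c_1$, and $c_2$ count the cycle components of $Z$ with $t(K)=0$, $t(K)=1$, and $t(K)\ge2$, respectively. Those with $t(K)=0$ are also components of $Z^*$. Those with $t(K)=1$ are called \emph{single}, and $k_1$ is the number of vertices on single cycles that have degree three in $H$. We abbreviate $c^*:=c(Z^*)$.

\begin{definition}[new cycle]
A \emph{new cycle} of a move $P$ is a cycle component of $Z\sd P$ that is not a component of $Z$. It is \emph{proper} if it contains an edge of $P$. We write $\nu$ for the number of new cycles and $\nu'$ for the number of light new cycles, both summed over all moves.
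\end{definition}

We bound these two numbers separately.

\begin{lemma}\label{lem:new}
$\nu\le\frac12(k-k_1)+c^*-c_0-c_2+\frac92|S|$.
\end{lemma}

\begin{lemma}\label{lem:light}
$\nu'\le c^*-c_0+15|S|$.
\end{lemma}

We first derive Lemma~\ref{lem:local}, and prove the two bounds afterwards.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Since $Z$ is canonical, $\Phi(Z\sd P)-\Phi(Z)\ge0$ for every move $P$. We add these inequalities and look at each term of the potential.

\emph{Edges.} The moves partition $Z\sd Z^*$, so $\sum_P(|Z|-|Z\sd P|)=|Z|-|Z^*|$.

\emph{Odd vertices.} By Property~($\ast$), a vertex that is even in $Z$ and odd in $Z\sd P$ belongs to $S'$. It lies on at most three moves. The credits of odd vertices thus grow by at most $3M|S'|$ in total.

\emph{New cycles.} They hold $\frac23\nu+\frac43\nu'$ credits. By Lemmas~\ref{lem:new} and~\ref{lem:light}, this is at most
\[
\tfrac13(k-k_1)+2c^*-2c_0-\tfrac23c_2+23|S|.
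\]

\emph{Destroyed cycles.} They release $\sum_Kt(K)\credit(K)$ credits. A cycle $K$ with $d$ vertices of degree three has $\credit(K)\ge2-\frac d3$, whether $d\le3$ or $d\ge4$. So the single cycles release at least $2c_1-\frac13k_1$. The cycles with $t(K)\ge2$ release at least $\frac43c_2$.

Since $c(Z)=c_0+c_1+c_2$, the four items add up to
\[
0\le|Z|-|Z^*|+\tfrac k3+2c^*-2c(Z)+23|S|+3M|S'|.
\]
Now we use~\eqref{eq:cost} and~\eqref{eq:rank-cycles}, then this inequality, and then $|S|\le|S'|+|\odd(Z)|$ and $M\ge23$:
\begin{align*}
\cost_H(Z)-\cost_H(Z^*)&\le|Z^*|-|Z|+2c(Z)-2c^*+2|\odd(Z)|\\
&\le\tfrac k3+23|S|+3M|S'|+2|\odd(Z)|\\
&\le\tfrac k3+25|\odd(Z)|+4M|S'|.
\end{align*}
The lemma follows from $|\odd(Z)|\le\frac{3n}{2M}$ and $|S'|\le|\odd(Z^*)|+\frac{3n}{2M^2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:new}}

\begin{proof}
We first show that
\begin{equation}\label{eq:improper}
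\text{at most $3|S|$ new cycles, summed over all moves, are not proper.}
\end{equation}
Let $C$ be a new cycle of $P$ without an edge of $P$. Then $C\subseteq Z$. As $C$ is not a component of $Z$, some vertex $v$ of $C$ is incident to a third edge $e\in Z$. Hence $v\in\odd(Z)\subseteq S$. Since $e\notin Z\sd P$, we have $e\in P$. The pair $(v,e)$ determines both $P$ and $C$, which proves~\eqref{eq:improper}.

To count the proper new cycles, consider the edge set
\[
U:=Z^*\cup\{e\in Z: e\text{ does not lie on a single cycle}\}.
\]

\textbf{Step 1: Every proper new cycle is contained in $U$.}
Let $C$ be a proper new cycle of $P$, and suppose that $e\in C\setminus U$. Since $Z\sd P\subseteq Z\cup Z^*$, the edge $e$ belongs to $Z\setminus Z^*$ and lies on a single cycle $K$. Since $e$ is in both $Z$ and $Z\sd P$, it is not in $P$. So $e$ belongs to another move, which is then the only move touching $K$. Hence $K$ is a component of $Z\sd P$. It shares $e$ with $C$, so $C=K$, which contradicts that $C$ is new.

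\textbf{Step 2: There are at most $\rho(U)-c_0-c_2$ proper new cycles.}
Consider the family formed by all proper new cycles and by the $c_0+c_2$ cycle components of $Z$ that are not single. All its members lie in the cycle space of $U$, and we claim that they are linearly independent. A proper new cycle $C$ of $P$ contains an edge $e\in P\setminus Z$. This edge is not in $Z$, not in $Z\sd P'$ for any other move $P'$, and not in any other component of $Z\sd P$. So no other member of the family contains $e$, and $C$ takes part in no linear dependence. The remaining members are pairwise edge-disjoint. This proves the claim, so the family has at most $\rho(U)$ members.

\textbf{Step 3: $\rho(U)\le\frac12(k-k_1)+c^*+\frac32|S|$.}
By~\eqref{eq:rank}, $\rho(U)$ is at most half the number of vertices of degree three in $U$, plus the number of components of $U$ that have an edge.

At a vertex of a single cycle, all edges of $U$ belong to $Z^*$. If there are three of them, the vertex is in $\odd(Z^*)\subseteq S$. So at most $k-k_1+|S|$ vertices have degree three in $U$.

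At most $|S|$ components of $U$ meet $S$. Let $C$ be any other component with an edge. It suffices to show that $C$ contains a cycle component of $Z^*$. If $C$ has an edge of $Z^*$, then the component of $Z^*$ containing this edge lies in $C$ and has no odd vertex, so it is a cycle. Suppose that $C$ has no edge of $Z^*$. Then $C$ is a component of $Z$ that is not a single cycle. It has no odd vertex, so it is a cycle. No edge of $Z^*$ is incident to it, so it is also a component of $D$. By Property~($\ast$), all its edges belong to one move. This gives $t(C)=1$, a contradiction.

Steps~2 and~3 together with~\eqref{eq:improper} prove the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

\begin{proof}
Every vertex $v$ lies on at most $12$ light cycles. To see this, trace such a cycle starting from $v$. If $v$ has degree three, there are three choices at $v$ and two choices at each of at most two further vertices. If $v$ has degree two, fix the first edge; then there are two choices at each of at most three vertices.

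By Step~2 above, a cycle is a proper new cycle of at most one move. So at most $12|S|$ light proper new cycles meet $S$. By~\eqref{eq:improper}, it remains to show that at most $c^*-c_0$ light proper new cycles avoid $S$.

Let $C$ be one of them, and let $P$ be its move. Call an edge of $C$ \emph{blue} if it is in $Z^*\setminus Z$, \emph{red} if it is in $Z\setminus Z^*$, and \emph{black} if it is in $Z\cap Z^*$. The blue edges belong to $P$, and the red edges belong to other moves. By Property~($\ast$), no red edge is adjacent to a blue edge. Consider a vertex of $C$ at which a red or blue edge meets a black edge. By Property~($\ast$), it is incident to a second edge of $D$, so it has degree three in $H$.

Since $C$ is proper, it has a blue edge. If it also had a red edge, then the ends of a maximal blue subpath and the ends of a maximal red subpath would be four distinct vertices of degree three. As $C$ is light, it has no red edge, and so $C\subseteq Z^*$. It avoids $\odd(Z^*)$, so it is a cycle component of $Z^*$. Because of its blue edge, it is not among the $c_0$ cycles that no move touches. This leaves at most $c^*-c_0$ possibilities for $C$.
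\end{proof}

\section{Gluing}\label{sec:gluing}

Let $G$ be a connected subcubic graph with $n$ vertices, $k$ of them of degree three, and let $h\ge23$. Lemma~\ref{lem:reduction} provides $R$, the tubes $\mathcal Q$, their ports $X$, and the structured graph $H$. We set $M:=hR$, which is bounded by a constant, and compute a canonical set $Z_H\subseteq E(H)$ by Lemma~\ref{lem:canonical}. It remains to put the tubes back and to repair all parities.

\begin{lemma}\label{lem:gluing}
We can compute in polynomial time an even set $Z\subseteq E(G)$ with
\[
\cost_G(Z)\le\opt(G)+2+\frac k3+\frac{71n}{h}.
\]
\end{lemma}

Both theorems follow from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
We may assume $\eps\le1$. Apply Lemma~\ref{lem:gluing} with $h=\lceil71/\eps\rceil$, and turn the result into a tour by Fact~\ref{fact:cost}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
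A multiset of edges is a tour if and only if its restriction to every block is a tour of that block. A block that is a single edge is solved by doubling the edge. So we may assume that $G$ is simple, subcubic, and $2$-vertex-connected.

We compute the tours of Theorems~\ref{thm:additive} and~\ref{thm:wyy} and return the shorter one. Its size is at most
\[
\frac37\Bigl(\opt(G)+\frac k3+\eps n\Bigr)+\frac47\Bigl(\frac{3n}2-\frac k4\Bigr)
=\frac37\,\opt(G)+\frac{6+3\eps}7\,n
\le\Bigl(\frac97+\eps\Bigr)\opt(G),
\]
where we used $n\le\opt(G)$.
\end{proof}

To prove Lemma~\ref{lem:gluing}, we need to describe solutions inside a tube. Let $E_Q$ be the set of edges with at least one endpoint in the tube $Q$. By Lemma~\ref{lem:reduction}(a), the sets $E_Q$ and $E(H)$ partition $E(G)$.

\begin{definition}[filling]
For $F\subseteq E_Q$, let $\cost_Q(F)$ be $|F|$ plus twice the number of components of the graph $(Q\cup N(Q),F)$ that contain no port. We call $F$ a \emph{filling} of $Q$ if every vertex of $Q$ has even degree in $F$. A filling has an even number of edges between $Q$ and $N(Q)$. It is \emph{crossing} if an odd number of them end in $A_Q$, and hence also an odd number in $B_Q$.
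\end{definition}

Every tube has fillings of both kinds: the empty set is not crossing, and a path from $A_Q$ through $Q$ to $B_Q$ is. The first of the next two lemmas says that the cost is almost additive over $H$ and the tubes. The second says that the tubes can be filled optimally.

\begin{lemma}\label{lem:additive}
Every $Z\subseteq E(G)$ satisfies
\[
\cost_G(Z)\le\cost_H(Z\cap E(H))+\sum_{Q\in\mathcal Q}\cost_Q(Z\cap E_Q)\le\cost_G(Z)+2|X|.
\]
\end{lemma}

\begin{lemma}\label{lem:fillings}
We can compute in polynomial time a filling $F_Q$ of every tube $Q$ such that
\begin{enumerate}[(a)]
\item every region is left by an even number of edges of $\bigcup_QF_Q$, and
\item $\sum_Q\cost_Q(F_Q)\le\sum_Q\cost_Q(Z^*\cap E_Q)$ for every even set $Z^*\subseteq E(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
Let $Z':=Z_H\cup\bigcup_QF_Q$, with the fillings from Lemma~\ref{lem:fillings}. Let $Z^*$ be the even set from Fact~\ref{fact:cost}(b). Every odd vertex of $Z^*\cap E(H)$ is a port, and $|X|\le n/(h^2R)$. With $M=hR$, Lemma~\ref{lem:local} gives
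\[
\cost_H(Z_H)\le\cost_H(Z^*\cap E(H))+\frac k3+\frac{44n}h+\frac{4n}h.
\]
We combine this with Lemma~\ref{lem:fillings}(b), and with Lemma~\ref{lem:additive} applied to both $Z'$ and $Z^*$:
\[
\cost_G(Z')\le\cost_G(Z^*)+2|X|+\frac k3+\frac{48n}h\le\opt(G)+2+\frac k3+\frac{50n}h.
\]

Let $T:=\odd(Z')$. Then $T\subseteq\odd(Z_H)\cup X$. For any vertex set, the number of its vertices in $T$ has the same parity as the number of edges of $Z'$ that leave it. No edge of $H$ leaves a region. By Lemma~\ref{lem:fillings}(a), the set $T$ thus contains an even number of vertices of every region. Lemmas~\ref{lem:join} and~\ref{lem:canonical} yield a $T$-join $J$ with
\[
|J|\le\frac{16n}h+2R\Bigl(\frac{3n}{2hR}+\frac n{h^2R}\Bigr)\le\frac{21n}h.
\]
The set $Z:=Z'\sd J$ is even, and Fact~\ref{fact:cost}(c) gives the claimed bound on its cost.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:additive}}

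\begin{proof}
All three expressions count every edge of $Z$ once, so we only compare components. A component of $Z$ without a port lies in $H$ or in one tube. Hence the components without a port that the middle expression counts are exactly the components of $Z$ without a port.

The other components that the middle expression counts are those of $Z\cap E(H)$ that contain a port. There are at most $|X|$ of them, which gives the second inequality. Every component of $Z$ with a port contains at least one of them, which gives the first.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fillings}}

\begin{proof}
Each tube has constant size. By enumeration we find the minimum cost $a_Q$ of a crossing filling and the minimum cost $b_Q$ of a filling that is not crossing.

Build a multigraph with one node per region. For every tube $Q$, add an edge of weight $a_Q-b_Q$ between the region containing $A_Q$ and the region containing $B_Q$. This edge may be a loop, which counts twice towards the degree. A choice of fillings satisfies~(a) if and only if the tubes with a crossing filling form an even edge set of this multigraph. We compute an even edge set of minimum weight and take a cheapest filling of the corresponding kind in every tube. This minimizes $\sum_Q\cost_Q(F_Q)$ among all choices that satisfy~(a).

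Now let $Z^*\subseteq E(G)$ be even. Each set $Z^*\cap E_Q$ is a filling. Every region is left by an even number of edges of $Z^*$, and none of them belongs to $H$. So these fillings satisfy~(a), and (b) follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We gave a $(\frac97+\eps)$-approximation for graphic TSP on subcubic graphs. Removing large parts behind small vertex cuts separates the problem into a global question about parity, which is solved exactly, and a local question about short cycles, which is handled by local search.

Two questions remain. First, an additive error of $k/4$ in Theorem~\ref{thm:additive} would give the ratio $\frac54+\eps$. Our accounting has no slack for single cycles with exactly four vertices of degree three, nor for cycles touched by exactly two moves, so both would need a finer analysis. Second, the reduction and the Join Lemma hold in all graphs, whereas the counting in Section~\ref{sec:canonical} relies on the degree bound. It would be interesting to analyze the local search when two moves can cross at a vertex of degree four.

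\appendix

\section{Reduction to Structured Graphs}\label{app:reduction}

Here we prove Lemma~\ref{lem:reduction}. We first show that a slowly growing ball contains a tube, and then remove such tubes in rounds of decreasing radius. We use the constants
\[
\ell:=64h^3\qquad\text{and}\qquad\Gamma:=64h^2\cdot2^{\ell}.
\]

\subsection{Thin Balls Contain Tubes}

\begin{definition}[thin vertex]
The \emph{$R$-ball} of a vertex $v$ in a graph $H$ is the set of vertices at distance at most $R$ from $v$. We call $v$ \emph{$R$-thin} if its $R$-ball has at most $hR$ vertices and some vertex has distance exactly $R$ from $v$.
\end{definition}

\begin{lemma}\label{lem:tube}
Let $R$ be a positive multiple of $\Gamma$, and let $v$ be an $R$-thin vertex of a graph $H$. Then we can find in polynomial time an $h$-tube $Q$ of $H$ such that $|Q|\ge R/\Gamma$ and $Q\cup N(Q)$ is contained in the $R$-ball of $v$.
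\end{lemma}

\begin{proof}
For $0\le i\le R$, let the layer $L_i$ consist of the vertices at distance exactly $i$ from $v$. Fix a path $p_0p_1\cdots p_R$ with $p_i\in L_i$. The \emph{depth} of a vertex is its distance in $H$ from this path. Fewer than $R/2$ layers have more than $2h$ vertices. So there are indices $i_0<i_1<\dots<i_{R/2}$ whose layers have at most $2h$ vertices each.

We look at the $\ell$ \emph{scales} $r=2^jR/\Gamma$ with $0\le j<\ell$. For a scale $r$, let $m:=32h^2r$. Then $R/(2m)=2^{\ell-j}$ is an integer. For each integer $a$ with $0\le a<R/(2m)$ we define a \emph{candidate} as follows. Put $s:=i_{am}$ and $t:=i_{(a+1)m}$. In the subgraph induced by $L_{s+1}\cup\dots\cup L_{t-1}$, let $Q$ be the vertex set of the component that contains $p_{s+1},\dots,p_{t-1}$. Then
\[
|Q|\ge m-1\ge16h^2r\ge R/\Gamma\qquad\text{and}\qquad\{p_s,p_t\}\subseteq N(Q)\subseteq L_s\cup L_t.
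\]
In particular, $|N(Q)|\le4h$. The candidates of one scale are pairwise disjoint.

\textbf{Case 1:} Some candidate $Q$ of some scale $r$ contains only vertices of depth less than $2r$.
Let $A_Q:=N(Q)\cap L_s$ and $B_Q:=N(Q)\cap L_t$. A vertex $x\in A_Q$ has a neighbor in $Q$, so it has distance at most $2r$ from some $p_i$. As $x\in L_s$ and $p_i\in L_i$, we get $|i-s|\le2r$. Hence $x$ has distance at most $4r$ from $p_s$. In the same way, every vertex of $B_Q$ has distance at most $4r$ from $p_t$.

Let $W_Q$ be the union of one shortest path from each vertex of $A_Q$ to $p_s$ and from each vertex of $B_Q$ to $p_t$. Each side lies in one component of $W_Q$, and $|W_Q|\le4h\cdot4r\le|Q|/h$. So $Q$ is a tube with the required properties.

\textbf{Case 2:} Every candidate of every scale $r$ contains a vertex of depth at least $2r$.
A candidate is connected and contains a vertex of depth $0$, and the depths of adjacent vertices differ by at most one. So it contains a vertex of each of the $r$ depths $r+1,\dots,2r$. Summing over the candidates of scale $r$, the $R$-ball of $v$ has at least $r\cdot R/(2m)=R/(64h^2)$ vertices with depth in $(r,2r]$. These intervals are disjoint for the $\ell=64h^3$ scales. The ball therefore contains at least $hR$ vertices of positive depth, and it also contains $v$. This contradicts that $v$ is $R$-thin.

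Thus Case~1 applies, and we find the tube by checking all candidates.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduction}}

\begin{proof}
For $1\le i\le h\Gamma+1$, let $R_i:=\Gamma\cdot(8h^3)^{h\Gamma+1-i}$, and let $\Delta:=hR_1$. We start with $\mathcal Q=\emptyset$ and perform rounds $i=1,2,\dots$ as follows.
\begin{enumerate}
\item Let $H_i$ be obtained from $G$ by deleting the tubes in $\mathcal Q$, and let $X_i$ be the set of their ports. Distances and balls in this round refer to $H_i$.
\item Choose an inclusion-wise maximal set $Y_i\subseteq V(H_i)$ whose vertices have pairwise distance more than $2R_i$. Their $R_i$-balls are pairwise disjoint. Call $y\in Y_i$ \emph{active} if it is $R_i$-thin and its $R_i$-ball avoids $X_i$.
\item If fewer than $n/(hR_i)$ vertices are active, stop with $R:=R_i$, $H:=H_i$, $X:=X_i$, and $Y:=Y_i$.
\item Otherwise, apply Lemma~\ref{lem:tube} to every active vertex in $H_i$, and add the resulting tubes to $\mathcal Q$.
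\end{enumerate}
A round that does not stop deletes at least $\frac n{hR_i}\cdot\frac{R_i}\Gamma=\frac n{h\Gamma}$ vertices. Hence the procedure stops in round $h\Gamma+1$ at the latest, and it runs in polynomial time.

\textbf{Property (a).}
A tube $Q$ found in round $i$ avoids $X_i$, so no edge joins it to an earlier tube. Its neighborhoods in $H_i$ and in $G$ therefore coincide, and $Q$ is an $h$-tube of $G$. Two tubes of the same round lie, together with their ports, in disjoint balls. Each tube has at most $hR_i\le\Delta$ vertices.

\textbf{Property (b).}
The ball of an active vertex in round $j$ has more than $R_j$ vertices. So this round adds at most $n/R_j$ tubes, each with at most $4h$ ports. If the procedure stops in round $i$, then
\[
|X|\le\sum_{j<i}\frac{4hn}{R_j}\le\frac{4hn}{R}\sum_{d\ge1}(8h^3)^{-d}\le\frac{4hn}{R}\cdot\frac2{8h^3}=\frac n{h^2R}.
\]

\textbf{Property (c).}
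Since $Y$ is maximal, every vertex of $H$ has distance at most $2R$ from $Y$. Assign to each vertex a nearest vertex of $Y$. The vertices assigned to the two endpoints of an edge have distance at most $4R+1\le5R$. Hence, in a component $C$ of $H$, the set $Y\cap V(C)$ can be connected by $|Y\cap V(C)|-1$ paths of length at most $5R$. Let $W_0$ be the union of these paths over all components.

Only components with at least two vertices of $Y$ contribute to $W_0$. Let $y\in Y$ lie in such a component. Then some vertex has distance exactly $R$ from $y$, so one of the following holds:
\begin{itemize}
\item the $R$-ball of $y$ has more than $hR$ vertices,
\item the $R$-ball of $y$ meets $X$, or
\item $y$ is active.
\end{itemize}
Each alternative applies to at most $n/(hR)$ vertices of $Y$. For the first, this is because the balls are disjoint. For the second, it follows from disjointness and~(b). For the third, it is the stopping condition. Altogether, $|W_0|\le5R\cdot3n/(hR)=15n/h$, so $H$ is $(R,15n/h)$-structured with skeleton $(Y,W_0)$.
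\end{proof}

\end{document}
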